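\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theoremin}{Theorem}
\newtheorem{definitionin}{Definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{clm}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{rmk}{Remark}

\title{K\"ahler Ricci flow on Fano manifolds\\ and restriction to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the convergence theorems of Chen and Wang for the
K\"ahler Ricci flow: their criteria for tamed flows in every dimension, and
the convergence of the flow on Fano surfaces with $c_1^2(M)=1$ or $3$. On
surfaces we restrict the K\"ahler potential to curves and apply classical
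inequalities in one complex variable. The argument covers cubic surfaces with
Eckardt points. It uses no Cheeger--Gromov compactness, no partial
$C^0$-estimate and no K-stability.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we derive the convergence theorems of \cite{CW} from one
inequality, which bounds an exponential integral of the K\"ahler potential by
its Dirichlet energy. Along a tamed flow this inequality follows from the
hypotheses by an integration by parts. On a Fano surface of degree at most
three it holds for all K\"ahler potentials, so that the geometry of the
evolving metrics need not be studied.

The Calabi problem for Fano surfaces was solved by Tian \cite{T90}; see
\cite{To} for an exposition. His criterion $\alpha(M)>\frac{n}{n+1}$
\cite{T87}, together with its equivariant version, is now known to give a KE
(K\"ahler Einstein) metric in degrees $1,2,4,5,6$. It fails for cubic surfaces
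with an Eckardt point, where $\alpha(M)=\frac23$ \cite{Ch}. Tian treated these
by orbifold compactness, a partial $C^0$-estimate and a finer invariant. Chen
and Wang \cite{CW} carried this programme over to the flow.

Let $M^n$ be a Fano manifold and $\omega\in c_1(M)$ any K\"ahler form. The
K\"ahler Ricci flow $\partial_t\omega_t=\omega_t-\Ric(\omega_t)$,
$\omega_0=\omega$, exists for all time \cite{Cao}. We denote its potential by
$\varphi_t$, with the usual normalization (Proposition~\ref{prop:flow}). The
volume form $\omega_t^n$ defines a Hermitian metric $h_t$ on $K_M^{-1}$, and
hence an $L^2$ product on $H^0(K_M^{-\nu})$.

\begin{definitionin}[\cite{CW}]
The flow is tamed by $\nu$ if $K_M^{-\nu}$ is very ample and
$F_\nu=\frac1\nu\log\sum_j|S_j^t|^2_{h_t^\nu}$ is bounded on
$M\times[0,\infty)$. Here $\{S_j^t\}$ is an orthonormal basis of
$H^0(K_M^{-\nu})$ at time $t$.
\end{definitionin}

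\begin{definitionin}[\cite{T90,CW}]\label{def:alpha}
$\alpha_{\nu,k}$ is the supremum of those $a$ for which
\[
 \int_M\Big(\sum_{j=0}^{k-1}|S_j|^2_{h_0^\nu}\Big)^{-a/\nu}\omega^n
\]
is bounded over all $k$-tuples in $H^0(K_M^{-\nu})$ that are orthonormal at
time $0$.
\end{definitionin}

\begin{theoremin}\label{thm:tamed}
Suppose that the flow is tamed by $\nu$ and that
\begin{equation}\label{eq:cond}
 \frac1{\alpha_{\nu,1}}+\frac{n-1}{\alpha_{\nu,2}}<n+1.
\end{equation}
Then $\varphi_t$ is uniformly bounded, and $\omega_t$ converges exponentially
fast in $C^\infty$ to a KE metric.
\end{theoremin}

\begin{theoremin}\label{thm:surface}
If $M$ is a Fano surface with $c_1^2(M)\le3$, the same conclusion holds for
every initial metric in $c_1(M)$.
\end{theoremin}

Theorem~\ref{thm:surface} contains \cite[Theorem 4.1]{CW}, and
Theorem~\ref{thm:tamed} contains both criteria \cite[Theorems 1 and 2]{CW}.
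The first criterion assumes $\alpha_{\nu,1}>\frac n{n+1}$, which gives
\eqref{eq:cond} because $\alpha_{\nu,2}\ge\alpha_{\nu,1}$. The second assumes
$\alpha_{\nu,2}>\frac n{n+1}$ and
$\frac1{\alpha_{\nu,1}}<2-\frac{n-1}{(n+1)\alpha_{\nu,2}}$. The left side of
\eqref{eq:cond} is then less than
$2+\frac{n(n-1)}{(n+1)\alpha_{\nu,2}}<n+1$.

In \cite{CW} the surface theorem is deduced from the criteria. This requires
the orbifold compactness of the flow \cite{CW3}, the convergence of holomorphic
sections under degeneration, and an analysis of the singularities of all
plurianticanonical divisors (see also \cite{Shi}). The shortest other route we
know for cubic surfaces begins with an algebraic proof of K-stability
\cite{Fu}, or of the inequality $\delta(M)>1$ \cite{CZ,AZ1,AZ2}. It then needs
a theorem of Yau--Tian--Donaldson type. Zhang's short proof of such a theorem
\cite{Zh} rests on the valuative theory of $\delta$, Bergman kernel
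asymptotics, semicontinuity of singularity exponents, geodesics of K\"ahler
metrics and Berndtsson's positivity.

We use none of these tools. Let $\psi$ be a K\"ahler potential with
$\sup_M\psi=0$ on a Fano surface of degree $V\le3$, and put
$m_1=V^{-1}\int_M(-\psi)\,\omega_\psi\wedge\omega$. We prove that
\[
 \log\int_Me^{-p\psi}\omega^2\le\tfrac34m_1+C\quad(p<1),
 \qquad
 \log\int_Me^{-a\psi}\omega^2\le C\quad(a<\tfrac12).
\]
The first estimate is the main new point. It is the Moser--Trudinger inequality
on a hyperplane section, averaged over hyperplanes. The second is the crude
bound $\alpha(M)\ge\frac12$. The average of the two makes the K-energy
coercive. The final passage from an energy bound to convergence is the standard
one based on Perelman's estimate, as in \cite{CW}. The analytic results that we
quote are stated in Section~\ref{sec:known}; they all predate \cite{CW}.

Several ideas come from earlier work. In pseudoconvex domains, the energy of
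slices of a plurisubharmonic function was used by \AA hag, Cegrell,
Ko\l odziej, Pham and Zeriahi \cite{ACKPZ}, and was combined with the
Moser--Trudinger inequality by Berman and Berndtsson \cite{BB}.
Section~\ref{sec:curves} is a projective version of their argument. Restriction
to hyperplane sections is also the basis of the algebraic method of Abban and
Zhuang \cite{AZ1}. The use of Jensen's inequality in Lemma~\ref{lem:test}
follows \cite[Chapter 7]{T00}. Conditions such as \eqref{eq:cond}, and the
strategy for Theorem~\ref{thm:tamed}, go back to Tian \cite{T90,T91}; see also
\cite{Ma}. Our contribution there is a shorter argument, which includes the
energy estimate whose proof is omitted in \cite{CW}.

Section 2 gives a test for convergence and proves Theorem~\ref{thm:tamed}.
Section 3 proves the first estimate above. Section 4 proves the second, and
Theorem~\ref{thm:surface}.

\begin{rmk}
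Theorem 3 of \cite{CW} derives tameness from weak compactness and a volume
ratio bound. It serves there to apply the criteria to surfaces. We do not need
it and do not reprove it.
\end{rmk}

\section{Energy Estimates Along the K\"ahler Ricci Flow}

\subsection{Basic Notation}

We use $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, so that
$dd^c\log|z|^2$ is the unit mass at $0\in\mathbb C$, and
$\Ric(\omega)=-dd^c\log\omega^n$. Lelong numbers are normalized so that
$\log|z|^2$ has Lelong number $1$. Put $V=c_1(M)^n$,
$\omega_\psi=\omega+dd^c\psi$, and
\[
 \cP=\{\psi\in C^\infty(M):\ \omega_\psi>0,\ \sup_M\psi=0\}.
\]
For $\psi\in\cP$ let $\mu_\psi=\omega_\psi^n/V$ and $\mu=\mu_0$. These are
probability measures. Define
\[
 \Lambda_\psi(p)=\log\int_Me^{-p\psi}d\mu,\qquad
 m_j=m_j(\psi)=\frac1V\int_M(-\psi)\,\omega_\psi^j\wedge\omega^{n-j}.
\]
Constants $C$ and bounded terms $O(1)$ never depend on $\psi$ or on $t$.
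By H\"older's inequality $\Lambda_\psi$ is convex. Moreover,
\begin{equation}\label{eq:m}
 m_0\le C,\qquad 0\le m_0\le m_1\le\dots\le m_n.
\end{equation}
The first bound follows from Green's formula for $\omega$, and the
monotonicity from
$V(m_{j+1}-m_j)=\int_Md\psi\wedge d^c\psi\wedge\omega_\psi^j\wedge\omega^{n-1-j}$.

Fix a Hermitian metric on $K_M^{-1}$ with curvature $\omega$. Norms $|S|$
without a subscript refer to its powers. For $0\ne S\in H^0(K_M^{-\nu})$ with
zero divisor $Z(S)$, the Poincar\'e--Lelong formula reads
\begin{equation}\label{eq:PL}
 [Z(S)]=\nu\omega+dd^c\log|S|^2.
\end{equation}
Finally, let $\Ric(\omega)-\omega=dd^cf$ with $\int_Me^fd\mu=1$. The flow is
$\omega_t=\omega_{\varphi_t}$, where $\varphi_0$ is a constant and
\begin{equation}\label{eq:flow}
 \dot\varphi_t=\log\frac{\omega_t^n}{\omega^n}+\varphi_t-f.
\end{equation}
We write $\psi_t=\varphi_t-\sup_M\varphi_t\in\cP$.

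\subsection{Known Estimates}\label{sec:known}

\begin{proposition}[{cf. \cite[Chapter 7]{T00}, \cite{PSSW}}]\label{prop:K}
Let $\Ent(\psi)=\int_M\log(\omega_\psi^n/\omega^n)\,d\mu_\psi$. The K-energy
\[
 \mathcal K(\psi)=\Ent(\psi)-m_n+\frac1{n+1}\sum_{j=0}^nm_j
   +\int_Mf\,(d\mu-d\mu_\psi)
\]
is nonincreasing along the flow.
\end{proposition}

\begin{proposition}[Perelman, cf. \cite{SeT}; \cite{PSS,PSSW}]\label{prop:flow}
The constant $\varphi_0$ can be chosen so that $|\dot\varphi_t|\le C$. With
this choice, if $\int_Me^{-2\varphi_t}d\mu\le C$, then $\varphi_t$ is uniformly
bounded in every $C^k$, and $\omega_t$ converges exponentially fast in
$C^\infty$ to a KE metric.
\end{proposition}

We always make this choice of $\varphi_0$. The bounds are
\cite[Lemmas 2 and 3]{PSS}. For the exponential convergence see
\cite[Theorem 2 and the proof of Lemma 6]{PSSW}.

\begin{proposition}[Skoda, Zeriahi \cite{Ze}; Guedj--Zeriahi \cite{GZ}]
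\label{prop:skoda}
Let $\mathcal F\subset\cP$, and suppose that all Lelong numbers of the
$\omega$-plurisubharmonic functions in its $L^1$ closure are at most $c$. If
$p>0$ and $pc<1$, then $\Lambda_\psi(p)$ is bounded on $\mathcal F$. If $m_n$
is bounded on $\mathcal F$, one may take $c=0$.
\end{proposition}

\begin{proposition}[Moser--Trudinger inequality, \cite{Fo}]\label{prop:MT}
Let $\Sigma$ be a compact Riemann surface with a K\"ahler form $\eta$ of area
$A$. There is a constant $C$ such that, for every smooth real function $u$,
\[
 \log\int_\Sigma e^u\eta\le\frac14\int_\Sigma du\wedge d^cu
   +\frac1A\int_\Sigma u\,\eta+C.
\]
\end{proposition}

In Riemannian notation the first term on the right is
$\frac1{16\pi}\int_\Sigma|\nabla u|^2$.

\subsection{A Test for Convergence}

\begin{lemma}\label{lem:test}
Suppose that $\Lambda_{\psi_t}(p)\le B\,m_1(\psi_t)+C$ for all $t$, where
\[
 p>\frac n{n+1},\qquad p-B>\frac1{n+1}.
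\]
Then $\varphi_t$ is uniformly bounded, and $\omega_t$ converges exponentially
fast in $C^\infty$ to a KE metric.
\end{lemma}

\begin{proof}
Let $\psi=\psi_t$. Jensen's inequality for $\mu_\psi$ gives
$\Lambda_\psi(p)\ge p\,m_n-\Ent(\psi)$. By \eqref{eq:m} we have
$\sum_jm_j\ge m_n+(n-1)m_1$. Hence
\begin{align}
 \mathcal K(\psi)&\ge p\,m_n-Bm_1-\frac n{n+1}m_n+\frac{n-1}{n+1}m_1-C\notag\\
 &=\Big(p-\frac n{n+1}\Big)(m_n-m_1)+\Big(p-B-\frac1{n+1}\Big)m_1-C
 \ \ge\ \epsilon\,m_n-C\label{eq:coercive}
\end{align}
for some fixed $\epsilon>0$. So $m_n(\psi_t)\le C$ by
Proposition~\ref{prop:K}, and $\Lambda_{\psi_t}(2)\le C$ by
Proposition~\ref{prop:skoda}. By \eqref{eq:flow},
\[
 e^{-\sup_M\varphi_t}\le\int_Me^{-\varphi_t}d\mu
 =\int_Me^{-\dot\varphi_t-f}d\mu_{\psi_t}\le C.
\]
Thus $\int_Me^{-2\varphi_t}d\mu\le C$, and Proposition~\ref{prop:flow} applies.
\end{proof}

\subsection{Convergence of Tamed Flows}

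\begin{proof}[Proof of Theorem~\ref{thm:tamed}]
Fix $t$ and write $\psi=\psi_t$. Diagonalize the $L^2$ product at time $t$ with
respect to the one at time $0$. This gives a basis $S_0,\dots,S_N$ of
$H^0(K_M^{-\nu})$, orthonormal at time $0$, and numbers $c>0$ and
$1=\lambda_0\ge\lambda_1\ge\dots\ge\lambda_N>0$, such that the sections
$\sqrt{c\lambda_j}\,S_j$ are orthonormal at time $t$. Put
\[
 X=\frac1\nu\log\sum_j\lambda_j|S_j|^2,\qquad L=-\frac1\nu\log\lambda_1\ge0.
\]
Since $h_t=(\omega_t^n/\omega^n)h_0$ and $\dot\varphi_t$ is bounded,
\eqref{eq:flow} gives $F_\nu=X-\varphi_t+\frac1\nu\log c+O(1)$. So $X-\psi$ has
bounded oscillation. Also $\sup_MX=O(1)$, because the $S_j$ have unit norm and
$\max_j\lambda_j=1$. Therefore
\begin{equation}\label{eq:partial}
 \psi=X+O(1).
\end{equation}

\begin{clm}
$L\le m_1(\psi)+C$.
\end{clm}

The function $\chi=\max\{\frac1\nu\log|S_0|^2,-L\}$ is continuous and
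$\omega$-plurisubharmonic. It satisfies $\chi\le C$, and $\psi\le\chi+C$ by
\eqref{eq:partial}. By \eqref{eq:PL}, $\omega_\chi$ vanishes on the open set
$\{\chi>-L\}$. So the positive measure $\omega_\chi\wedge\omega^{n-1}$, which
has mass $V$, is carried by $\{\chi=-L\}$. There $-\psi\ge L-C$. Integrating
by parts, we get
\begin{align*}
 V(L-C)&\le\int_M(-\psi)\,\omega_\chi\wedge\omega^{n-1}\\
 &=\int_M(-\chi)\,\omega_\psi\wedge\omega^{n-1}+\int_M(\chi-\psi)\,\omega^n
 \ \le\ Vm_1+Vm_0+C.
\end{align*}
As $m_0\le C$, the Claim follows.

Choose $0<a<\alpha_{\nu,1}$ and $0<b<\alpha_{\nu,2}$ with
$\frac1a+\frac{n-1}b<n+1$. We have $e^{\nu X}\ge|S_0|^2$ and
$e^{\nu X}\ge e^{-\nu L}(|S_0|^2+|S_1|^2)$. Definition~\ref{def:alpha},
\eqref{eq:partial} and the Claim now give
\[
 \Lambda_\psi(a)\le C,\qquad\Lambda_\psi(b)\le bL+C\le b\,m_1+C.
\]
By the choice of $a$ and $b$ there is $\theta\in(0,1)$ with
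$\theta a>\frac1{n+1}$ and $(1-\theta)b>\frac{n-1}{n+1}$. Since $\Lambda_\psi$
is convex, Lemma~\ref{lem:test} applies with $B=(1-\theta)b$ and
$p=\theta a+B$.
\end{proof}

\section{Plurianticanonical Curves and Exponential Integrals}
\label{sec:curves}

From now on $M$ is a Fano surface of degree $V\le4$. For the classical facts
about these surfaces used below, see \cite[Chapters 8 and 9]{Do}. Put $k=3$ if
$V=1$, and $k=1$ otherwise. Then $K_M^{-k}$ is very ample unless $V=2$, in
which case it defines a double cover of $\CP^2$ branched along a smooth
quartic. In every case $K_M^{-k}$ has no base points, and each point of $M$
lies on a smooth divisor $Z(s)$ with $s\in H^0(K_M^{-k})$. Such a divisor is
connected and has area $kV\ge2$.

\begin{proposition}\label{prop:slice}
For each $0<p<1$ there is a constant $C$ such that
\[
 \Lambda_\psi(p)\le\frac{kV}4\,m_1(\psi)+C\qquad\text{for all }\psi\in\cP.
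\]
\end{proposition}

\begin{proof}
By compactness it suffices to bound the integral of $e^{-p\psi}$ over a fixed
neighborhood of each point $x\in M$. Choose $s_0\in H^0(K_M^{-k})$ such that
$Z(s_0)$ is smooth and contains $x$. Choose $\epsilon>0$ such that
$q=(1+\epsilon)p/4<\frac14$.

\medskip\noindent\emph{Step 1. The estimate on one curve.}
Let $U\subset H^0(K_M^{-k})$ be a small ball about $s_0$. The curves $Z(s)$,
$s\in U$, form a smoothly trivial family. If $U$ is small enough, each of them
is therefore diffeomorphic to $Z(s_0)$ by a map that distorts the area form and
Dirichlet integrals by factors of at most $1+\epsilon$. Put
\[
 E(s)=\int_{Z(s)}(-\psi)(\omega+\omega_\psi)
 =\int_{Z(s)}d\psi\wedge d^c\psi+2\int_{Z(s)}(-\psi)\,\omega.
\]
Transport the nonnegative function $-p\psi|_{Z(s)}$ to $Z(s_0)$ and apply
Proposition~\ref{prop:MT} there. As $p^2\le p$ and $kV\ge2$, we obtain,
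uniformly for $s\in U$,
\begin{align}
 \log\int_{Z(s)}e^{-p\psi}\omega
 &\le(1+\epsilon)\Big\{\frac{p^2}4\int_{Z(s)}d\psi\wedge d^c\psi
   +\frac p{kV}\int_{Z(s)}(-\psi)\,\omega\Big\}+C\notag\\
 &\le qE(s)+C.\label{eq:curve}
\end{align}

\noindent\emph{Step 2. Averaging over the curves.}
We have $dd^c\psi\wedge(\omega+\omega_\psi)=\omega_\psi^2-\omega^2$. So
\eqref{eq:PL} and integration by parts give
\begin{align*}
 E(s)&=kV(m_0+m_1)-\int_M\log|s|^2\,(\omega_\psi^2-\omega^2)\\
 &\le kVm_1-V\int_M\log|s|^2\,d\mu_\psi+C.
\end{align*}
Insert this in \eqref{eq:curve} and apply Jensen's inequality for $\mu_\psi$:
\[
 \int_{Z(s)}e^{-p\psi}\omega
 \le Ce^{kVm_1/4}\int_M|s(y)|^{-2qV}d\mu_\psi(y).
\]
Let $ds$ be Lebesgue measure on $U$. Since there are no base points, the linear
maps $s\mapsto s(y)$ have norms bounded away from zero, uniformly in $y\in M$.
Since $2qV<2$, it follows that $\int_U|s(y)|^{-2qV}ds\le C$ for all $y$. By
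Fubini's theorem,
\begin{equation}\label{eq:average}
 \int_U\Big(\int_{Z(s)}e^{-p\psi}\omega\Big)ds\le Ce^{kVm_1/4}.
\end{equation}

\noindent\emph{Step 3. The curves fill a neighborhood of $x$.}
Write $H^0(K_M^{-k})=W\oplus\mathbb Cs_1$, where $W$ consists of the sections
vanishing at $x$. The function $s_0/s_1$ vanishes at $x$ and has nonzero
differential there. So there are $\rho>0$, a neighborhood $W'$ of $s_0$ in $W$
and a neighborhood $\Omega$ of $x$ such that, for all $w\in W'$,
\[
 w-\zeta s_1\in U\ \text{ for }|\zeta|<\rho,\qquad
 |w/s_1|<\rho\ \text{ and }\ |d(w/s_1)|\ge C^{-1}\ \text{ on }\Omega.
\]
The level sets of $w/s_1$ in $\Omega$ are the curves
$Z(w-\zeta s_1)\cap\Omega$. The coarea formula gives
\[
 \int_\Omega e^{-p\psi}d\mu
 \le C\int_{|\zeta|<\rho}\Big(\int_{Z(w-\zeta s_1)}e^{-p\psi}\omega\Big)dA(\zeta).
\]
Averaging over $w\in W'$ and using \eqref{eq:average}, we conclude that
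$\int_\Omega e^{-p\psi}d\mu\le Ce^{kVm_1/4}$.
\end{proof}

\section{The Flow on Fano Surfaces of Low Degree}

\subsection{Convergence of the Flow}

The following bound is much weaker than the known values of $\alpha(M)$
\cite{Ch}. We prove it directly in Section~\ref{sec:alpha}.

\begin{lemma}\label{lem:half}
If $V\le3$ and $0<a<\frac12$, then $\Lambda_\psi(a)\le C$ for all
$\psi\in\cP$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Here $kV\le3$. For $0<p<\frac34$, convexity, Lemma~\ref{lem:half} and
Proposition~\ref{prop:slice} give
\[
 \Lambda_\psi(p)\le\tfrac12\Lambda_\psi\big(\tfrac23p\big)
  +\tfrac12\Lambda_\psi\big(\tfrac43p\big)\le\tfrac38\,m_1+C
 \qquad\text{for all }\psi\in\cP.
\]
Since $\frac34>\frac23$ and $\frac34-\frac38>\frac13$, Lemma~\ref{lem:test}
applies with $B=\frac38$ and $p$ close to $\frac34$.
\end{proof}

\begin{remark}
In this case \eqref{eq:coercive} holds on all of $\cP$, so the K-energy is
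coercive. The existence of a KE metric thus also follows from the continuity
method \cite[Chapter 7]{T00}, without Perelman's estimate.
\end{remark}

\begin{remark}
For $V=4$ one may quote $\alpha(M)=\frac23$ (\cite{Ch} and the appendix of
\cite{CS}) in place of Lemma~\ref{lem:half}. The weights $\frac35,\frac25$ then
give $\Lambda_\psi(p)\le\frac25m_1+C$ for $p<\frac45$, which again suffices. As
in \cite{CW}, Theorem~\ref{thm:surface} and the cases treated in
\cite{CW1,CW2} together give a flow proof of Tian's theorem on Fano surfaces.
\end{remark}

\subsection{A Lower Bound for the \texorpdfstring{$\alpha$}{alpha}-invariant}
\label{sec:alpha}

We need a classical estimate on the unit disc $\mathbb D$ (cf.
\cite[\S4.4]{Ho}) and a choice of coordinates on cubic surfaces.

\begin{lemma}\label{lem:disc}
Let $0<a<\frac12$ and $b>a$. There are $r\in(0,1)$ and $C$ with the following
property. If $u\le0$ is smooth and subharmonic on $\overline{\mathbb D}$, has
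mean $\bar u$ on the unit circle, and $\int_{\mathbb D}dd^cu\le2$, then
\[
 \int_{|z|<r}e^{-au}dA\le Ce^{-b\bar u}.
\]
\end{lemma}

\begin{proof}
Choose $r$ with $\frac{1+r}{1-r}\le\frac ba$, and a probability measure
$\sigma$ on $\mathbb D$ with $dd^cu\le2\sigma$. By the Riesz formula,
\[
 u(z)=P(z)+\int_{\mathbb D}
   \log\Big|\frac{z-\zeta}{1-\bar\zeta z}\Big|^2dd^cu(\zeta),
\]
where $P\le0$ is harmonic and $P(0)=\bar u$. For $|z|<r$, Harnack's inequality
gives $P(z)\ge\frac ba\bar u$. As $|1-\bar\zeta z|\le2$, Jensen's inequality
yields
\[
 e^{-au(z)}\le e^{-b\bar u}\int_{\mathbb D}
   \Big(\frac2{|z-\zeta|}\Big)^{4a}d\sigma(\zeta).
\]
Now integrate in $z$, using $4a<2$.
\end{proof}

\begin{lemma}\label{lem:conics}
At each point $x$ of a smooth cubic surface $M\subset\CP^3$ there are local
coordinates $(z,w)$ such that every level set of $z$ or of $w$ lies in a conic
on $M$, possibly reducible.
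\end{lemma}

\begin{proof}
Recall that $M$ contains $27$ lines, that each meets $10$ others, and that at
most $3$ lie in a plane or pass through a point. So at least $24$ lines
$\ell\subset M$ are not contained in the tangent plane $\Pi$ at $x$. Such a
line misses $x$ and meets $\Pi$ in one point $y_\ell$. Projection from $\ell$
defines a map $M\setminus\ell\to\CP^1$ whose fibers lie in the conics residual
to $\ell$. The plane spanned by $\ell$ and $x$ cuts $\Pi$ in the line
$\overline{xy_\ell}$. So the projection is a submersion at $x$, with kernel
along $\overline{xy_\ell}$.

The lines $\overline{xy_\ell}$ cannot all coincide. Indeed, a line of $\CP^3$
meets $10$ other lines of $M$ if it lies on $M$, and at most $3\cdot3$ lines of
$M$ if it does not. Two projections with different kernels give the required
coordinates.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
\emph{Case 1: $V=3$.} It suffices to bound the integral near each point $x$.
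Take the coordinates of Lemma~\ref{lem:conics}, centered at $x$ and scaled so
that the chart contains the closed unit bidisc. There write $\omega=dd^cu_0$
with $u_0\le0$, and put $u=u_0+\psi$. Since $K_M^{-1}$ is the hyperplane
bundle, $\omega_\psi$ has mass $2$ on every conic. So $dd^cu$ has mass at most
$2$ on every horizontal and every vertical disc.

Let $v(w)$ be the mean of $u(\cdot,w)$ over $|z|=1$. Then $v\le0$ is smooth and
subharmonic, and $\int_{\mathbb D}dd^cv\le2$. Fix $b\in(a,\frac12)$. Apply
Lemma~\ref{lem:disc} first to $u(\cdot,w)$ with exponents $(a,b)$, and then to
$v$ with exponents $(b,1)$. For a fixed small $r$ this gives
\[
 \int_{|z|,|w|<r}e^{-au}\,dA(z)\,dA(w)\le C\int_{|w|<r}e^{-bv}dA
 \le Ce^{-\bar v}.
\]
Here $\bar v$ is the mean of $u$ over the torus $|z|=|w|=1$. By
plurisubharmonicity it is at least the mean of $u$ over the bidisc, which is
bounded below because $m_0\le C$.

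\medskip\noindent\emph{Case 2: $V=1$ or $2$.}
The divisor $H=-\frac2VK_M$ is ample and has no base points, and
$c_1(M)\cdot H=2$. Let $\pi$ be the blowup of a point $x$, with exceptional
curve $D$. Since $|H|$ defines a finite map, for each irreducible curve
$\Gamma\ni x$ some member of $|H|$ through $x$ does not contain $\Gamma$. Hence
$H\cdot\Gamma\ge\operatorname{mult}_x\Gamma$, and $\pi^*H-D$ is nef. If a closed
positive current $T\in c_1(M)$ has Lelong number $c$ at $x$, then
$\pi^*T-c[D]$ is positive. Therefore
\[
 0\le(\pi^*c_1(M)-cD)\cdot(\pi^*H-D)=2-c.
\]
The lemma now follows from Proposition~\ref{prop:skoda} with $\mathcal F=\cP$.
\end{proof}

\end{document}
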